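\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz-cd,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\OO}{\mathcal O}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\oC}{\overline C}
\newcommand{\oP}{\overline P}
\newcommand{\oM}{\overline M}
\newcommand{\oCcal}{\overline{\mathcal C}}
\newcommand{\oPcal}{\overline{\mathcal P}}
\newcommand{\opsi}{\overline\psi}
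\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aaff}{\mathbb A}
\newcommand{\kk}{\mathbf k}
\newcommand{\half}{\tfrac12}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\homs}{\mathcal Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Abelian covers and Gorenstein contractions of logarithmic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Battistella--Bozlee contraction of hyperelliptic admissible covers to all tame abelian covers of rational curves, over an arbitrary base. The only obstruction is the non-linearity of certain tropical theta functions, and a canonical logarithmic modification removes it. The result is sharp in the Galois group: Gorenstein contractions always exist without a modification exactly for groups of order at most three, and all contractions exist after one exactly for abelian groups. We also give a numerical criterion for a Gorenstein hyperelliptic cover to be smoothable.
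\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Many compactifications of spaces of curves and maps are obtained by trading a subcurve of a nodal curve for a singularity \cite{Smy11,RSW,BC}. In a one-parameter smoothing the subcurve can always be contracted \cite[Proposition 2.6]{Smy13}. Over a larger base the resulting singularity may depend on the direction of approach, and then there is no flat contraction. In genus one and two the cure is tropical: one subdivides the base until certain lengths in the dual graph become comparable \cite{RSW,Boz,BC}.

Battistella and Bozlee \cite[Theorem A]{BB} found a class of curves of every genus for which tropical information suffices. Starting from a hyperelliptic admissible cover $C\to P$ and a balanced conewise-linear function $\lambda$, they build a Gorenstein curve whose dualising sheaf pulls back to $\omega_C(\lambda)$, compatibly with base-change. This gave the hyperelliptic case of a conjecture of Ranganathan and Wise on limits of differentials. D.~Chen and Q.~Chen \cite{CC} have since proved that conjecture for one-parameter degenerations over $\CC$. Over bases of higher dimension, they list genus one and hyperelliptic differentials as the known cases; see \cite{Neff} for another approach in genus one.

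In this paper we determine how far the theorem of Battistella and Bozlee extends among Galois covers of rational curves. For an abelian group $G$, a \emph{contraction datum} consists of a contraction of $P$ and one conewise-linear function for each character of $G$; the functions prescribe the non-reduced structure of the result. To each character we attach an explicit quadratic function on a lattice of flows on the dual tree of $P$, with values in the rationalised characteristic group of the base. The datum is \emph{aligned} if each of these functions has a least value. Alignment can always be achieved by a canonical logarithmic modification of the base (Lemma~\ref{lem:modification}).

\begin{introthm}[$=$ Theorem \ref{thm:main} and Proposition \ref{prop:small}]
Let $G$ be a finite abelian group, and let $\psi\colon C\to P$ be a log admissible $G$-cover of a rational curve over a log scheme $S$, with an aligned contraction datum. There is a commutative diagram of flat families of curves
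\[
\begin{tikzcd}
C\ar[r,"\sigma"]\ar[d,"\psi"'] & \oC\ar[d,"\opsi"]\\
P\ar[r,"\tau"] & \oP
\end{tikzcd}
\]
whose formation commutes with arbitrary base-change, and in which:
\begin{enumerate}[label=(\roman*)]
\item $\tau$ is the given contraction, and $\opsi$ is the quotient by an action of $G$;
\item $\oC$ is a Cohen--Macaulay curve, possibly non-reduced, of the same arithmetic genus as $C$;
\item $\oC$ is Gorenstein exactly when the datum satisfies the tropical conditions of Definition~\ref{def:gor} for some function $\lambda$, and then $\sigma^*\omega_{\oC}=\omega_C(\lambda)$.
\end{enumerate}
If $S$ is log smooth, alignment is also necessary for the contraction to exist. If $|G|\le3$, every Gorenstein datum is aligned.
\end{introthm}

The case $G=\ZZ/2$ recovers the construction of \cite{BB}, and adds the non-Gorenstein contractions to it. The case $G=\ZZ/3$ gives the same theorem for cyclic trigonal curves, with no condition on the base.

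We borrow from \cite{BB} the idea of contracting $P$ first, and from \cite{RSW,BC} that of working over a log smooth base. For a Gorenstein double cover the two eigensheaves of $\opsi_*\OO_{\oC}$ are, away from ramified nodes, twists of $\OO_{\oP}$ and $\omega_{\oP}$, so they are flat. For other groups flatness is the main issue. We translate it into a divisibility property of Vandermonde determinants, which appear as Pl\"ucker coordinates just as for Kapranov's Veronese curves \cite{Kap}. The valuations of these determinants are the values of our quadratic function. Its minimum is, up to normalisation, a value of the tropical theta function \cite{MZ} of the graph obtained by identifying the non-contracted vertices of the tree.

We then ask which covers are obtained. For Gorenstein hyperelliptic covers, \cite[Theorem 4.3]{BB} shows that the smoothable ones are, and the closing remark of \cite[\S4]{BB} expects that all of them are.

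\begin{introthm}[$=$ Theorems \ref{thm:converse} and \ref{thm:smoothable}]
The covers produced by Theorem A are exactly the smoothable abelian covers of reduced curves of genus zero. A Gorenstein hyperelliptic cover is smoothable if and only if the integers $b(Z)$ of Equation~\eqref{eq:bZ} are non-negative.
\end{introthm}

The inequality can fail, so the expectation has a negative answer. It fails even for a reduced curve of genus six (Example~\ref{ex:nonsmoothable}), so it has to be added to the hypotheses of \cite[Corollary 4.4]{BB}.

Finally, neither restriction on the group in Theorem A can be relaxed. In the next statement, a \emph{cutoff} is a function $\lambda\ge0$ such that $\omega_C(\lambda)$ is trivial on the support of $\lambda$ and positive elsewhere.

\begin{introthm}[$=$ Theorem \ref{thm:sharp}]
Let $G$ be any finite group, and consider log admissible $G$-covers of rational curves over log smooth complex bases.
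\begin{enumerate}[label=(\roman*)]
\item The support of every cutoff can be contracted if and only if $|G|\le3$.
\item Every contraction of the target lifts to the cover, after a logarithmic modification of the base, if and only if $G$ is abelian.
\end{enumerate}
\end{introthm}

Part (ii) concerns all contractions, Gorenstein or not. For $\mathfrak S_3$ our counterexample comes from a cutoff; we do not claim this for every non-abelian group.

\subsection*{Conventions}
We put $n=|G|$ and work over $\Lambda=\ZZ[\frac1n,\zeta_n]$. Log schemes are fine and saturated, and dualising sheaves are relative to the base. A sheaf on a curve is torsion-free if it has no non-zero section with finite support. Numbered references to \cite{BB} are to the arXiv version of July 2023.

\section{Logarithmic abelian covers and contraction data}

\subsection{Admissible covers}
A \emph{log admissible $G$-cover} over $S$ is a Kummer log \'etale $G$-torsor $\psi\colon C\to P$ between log curves over $S$, where $P$ has genus zero and the fibres of $C$ may be disconnected. It is \'etale away from the special points. It has the form $z\mapsto z^e$ at a marking, and $(x,y)\mapsto(x^e,y^e)$ at a node $xy=t$. We allow $e=1$, and we impose neither stability nor an ordering of the markings. These covers form a log smooth algebraic stack over $\Lambda$: see \cite{Moc,ACV} for the stable case, to which one reduces by adding unramified markings.

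Until \S\ref{sec:groups} the group $G$ is abelian. We write its character group $X$ additively, and decompose $\psi_*\OO_C=\bigoplus_{\chi\in X}\Ecal_\chi$ according to weight.

Let $T$ be the dual tree of $P$ at a geometric point $s$ of $S$. An oriented edge $h$ has a reverse $\bar h$ and a non-zero length $\ell_h\in\oM_{S,s}$. The valence $\val(v)$ counts edges but not legs. Let $h$ be an edge leaving $v$, or a leg at $v$, and let $e_h$ be the ramification index over the corresponding point of the component $P_v$. If $h$ is an edge, then $\ell_h$ is divisible by $e_h$. Take a non-zero rational function of weight $\chi$ on $\psi^{-1}(P_v)$, and divide its order of vanishing over $h$ by $e_h$. The class $a_\chi(h)\in\QQ/\ZZ$ of the result depends only on $\chi$, additively, and
\begin{equation}\label{eq:monodromy}
a_\chi(\bar h)=-a_\chi(h),\qquad \sum_{h\text{ edge or leg at }v}a_\chi(h)=0 .
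\end{equation}
Writing $\langle a\rangle$ for the representative of $a$ in $[0,1)$, we put
\[
b_\chi(v)=\sum_{h\text{ leg at }v}\langle a_\chi(h)\rangle .
\]
When $P$ is smooth, $\Ecal_\chi$ is a line bundle of degree $-b_\chi$.

\subsection{Conewise-linear functions}
By a \emph{CL function} we mean a section $\lambda$ of $\oM_P^{\gp}\otimes\QQ$ with slope zero on the legs. On $T$ it has values $\lambda(v)\in\oM_{S,s}^{\gp}\otimes\QQ$ and slopes $\partial\lambda(h)\in\QQ$, with $\lambda(w)-\lambda(v)=\partial\lambda(h)\ell_h$ when $h$ goes from $v$ to $w$. We order $\oM_{S,s}^{\gp}\otimes\QQ$ by the cone spanned by $\oM_{S,s}$. For a function $\theta$ on oriented edges, $\dv\theta(v)$ is the sum of its values on the edges leaving $v$. If $\lambda$ pulls back to a section of $\oM_C^{\gp}$, we say that it is \emph{integral on $C$}. It then defines a $G$-linearised line bundle $\OO_C(\lambda)$, of degree $n\dv\partial\lambda(v)$ over $P_v$.

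\subsection{Contraction data}
Let $H$ be a line bundle on $\pi\colon P\to S$ with non-negative multidegree and positive total degree. As in \cite[\S2.1]{BB}, it defines a contraction
\[
\tau\colon P\to\oP=\operatorname{Proj}\bigoplus_{k\ge0}\pi_*H^{\otimes k}
\]
onto a flat family of reduced curves of genus zero, compatibly with base-change. The singularities of the fibres are rational $m$-fold points. A vertex is \emph{contracted} if $H$ has degree zero on it, and \emph{surviving} otherwise. Let $U\subset P$ be the complement of the nodes, the markings and the contracted components. We also regard $U$ as an open subset of $\oP$, dense in every fibre.

\begin{definition}\label{def:datum}
A \emph{contraction datum} consists of $H$ and of CL functions $(\lambda_\chi)_{\chi\in X}$, with $\lambda_0=0$, such that at every surviving vertex $v$ of every geometric fibre
\[
\lambda_\chi(v)\in\oM_{S,s},\qquad \lambda_\chi(v)+\lambda_{\chi'}(v)\ge\lambda_{\chi+\chi'}(v).
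\]
\end{definition}

The inequalities make
\[
\Acal_U=\bigoplus_{\chi\in X}\Ecal_\chi|_U(-\lambda_\chi)
\]
a locally free $\OO_U$-algebra mapping to $\psi_*\OO_C|_U$. Our task is to extend it across the remaining points of $\oP$. For any $H$ we may take all $\lambda_\chi=0$; we denote this datum by $(H,0)$.

\subsection{Balancing}
The \emph{star} $T_p$ of a geometric point $p$ of $\oP$ is the subtree formed by the components, nodes and markings that $\tau$ maps to $p$, together with the surviving components that meet $\tau^{-1}(p)$. The latter are its \emph{boundary vertices}, and they correspond to the branches at $p$. Every edge lies in exactly one star.

\begin{definition}\label{def:gor}
A contraction datum is \emph{Gorenstein} if there is a CL function $\lambda$ such that, for every $p$, some character $\kappa=\kappa_p$ satisfies the following conditions on $T_p$:
\begin{enumerate}[label=(G\arabic*)]
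\item $\partial\lambda(h)\equiv a_\kappa(h)\pmod\ZZ$ on edges, and $\langle a_\kappa(h)\rangle=1-1/e_h$ on legs;
\item $\val(v)-2+b_\kappa(v)+\dv\partial\lambda(v)=0$ at contracted vertices;
\item $\lambda_\chi(v)+\lambda_{\kappa-\chi}(v)=\lambda(v)$ at boundary vertices, for all $\chi\in X$.
\end{enumerate}
\end{definition}

By (G1) and (G3), such a $\lambda$ is integral on $C$. The condition on legs is familiar from abelian covers of smooth varieties \cite{AP}.

\begin{remark}
For $G=\ZZ/2$ and $\kappa\ne0$, Condition (G2) is the balancing equation of \cite{BB}, and (G3) holds with $\lambda_1=\lambda$. Condition (G1) asks for half-integral slopes on ramified edges, a property used in the proof of \cite[Lemma 2.1]{BB}. It does not follow from balancing. For instance, a genus two component attached at two Weierstrass points $w_1,w_2$, with both slopes on $C$ equal to $-2$, is balanced, but $\omega_C(\lambda)$ restricts on it to $\OO(w_1-w_2)\not\simeq\OO$.
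\end{remark}

\begin{lemma}\label{lem:generator}
Let $\lambda$ be integral on $C$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item (G1) and (G2) hold on $T_p$;
\item $\omega_C(\lambda)$ has a generator of weight $-\kappa$ on the reduced fibre of $\tau\psi$ over $p$;
\item it has one over an \'etale neighbourhood of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $\omega_C(\lambda)$ is generated by $dz$ at a marking, and by $x^{-e_h\partial\lambda(h)}dx/x$ at a node, up to a factor from the base. Thus (G1) says that the stabiliser of each point of the fibre acts on $\omega_C(\lambda)$ with weight $-\kappa$. When this holds, the part $N$ of weight $-\kappa$ of $\psi_*\omega_C(\lambda)$ is a line bundle near $\tau^{-1}(p)$, and $\psi^*N=\omega_C(\lambda)$ there. By Riemann--Hurwitz, the degree of $N$ on a contracted component is the left side of (G2). As the fibres of $\tau$ have genus zero, $N$ is trivial over a neighbourhood of $p$ exactly when these degrees vanish.
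\end{proof}

\begin{remark}\label{rem:pure}
Suppose that $G$ acts transitively on the connected components of a reduced proper scheme over an algebraically closed field. Then a $G$-linearised line bundle that is trivial has a generator of pure weight. Indeed, its sections are induced from a character of the stabiliser of a component, and this character extends to $G$.
\end{remark}

\subsection{Flows and alignment}

\begin{definition}
A \emph{$\chi$-flow} on $T$ is a rational-valued function $\theta$ on oriented edges, with $\theta(\bar h)=-\theta(h)$ and $\theta(h)\equiv a_\chi(h)+\half\pmod\ZZ$, such that
\begin{equation}\label{eq:flow}
\dv\theta(v)+b_\chi(v)+\half(\val(v)-2)=0
\end{equation}
at every contracted vertex. Its \emph{energy} is the following sum over unoriented edges:
\[
Q_\chi(\theta)=\half\sum_h\ell_h\bigl(\theta(h)-\partial\lambda_\chi(h)\bigr)^2 .
\]
A $\chi$-flow $\theta$ is \emph{minimal} if $Q_\chi(\theta)\le Q_\chi(\theta')$ for all $\chi$-flows $\theta'$. The datum is \emph{aligned} if a minimal $\chi$-flow exists for every $\chi$ at every geometric point of $S$.
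\end{definition}

By \eqref{eq:monodromy}, the congruences force the left side of \eqref{eq:flow} to be an integer at every vertex. We can therefore solve \eqref{eq:flow} one vertex at a time, moving towards a surviving root, so flows exist.

A \emph{bridge} is an oriented path $\gamma$ between distinct surviving vertices $v,w$ whose intermediate vertices are all contracted. We can add it to a flow, and
\begin{equation}\label{eq:bridge}
Q_\chi(\theta+\gamma)-Q_\chi(\theta)=\sum_{h\in\gamma}\ell_h\bigl(\theta(h)+\half\bigr)-\lambda_\chi(w)+\lambda_\chi(v)\ \in\ \oM_{S,s}^{\gp}.
\end{equation}
The next lemma is the usual description of the Voronoi cell of a lattice of integral flows; compare \cite{BHN}.

\begin{lemma}\label{lem:bridges}
A flow is minimal if and only if \eqref{eq:bridge} is non-negative for every bridge.
\end{lemma}

\begin{proof}
The difference of two flows is integral and has no divergence at contracted vertices. It is therefore a sum $\sum\gamma_i$ of bridges, no two of which cross an edge in opposite directions. As $c^2\ge c$ for $c\in\NN$, we get
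\[
Q_\chi\Bigl(\theta+\sum\gamma_i\Bigr)-Q_\chi(\theta)\ge\sum\bigl(Q_\chi(\theta+\gamma_i)-Q_\chi(\theta)\bigr).\qedhere
\]
\end{proof}

In particular, minimality can be checked one star at a time, and it only involves the values of $\lambda_\chi$ at surviving vertices.

\begin{lemma}\label{lem:modification}
Alignment is an open condition, stable under base-change. The morphisms $S'\to S$ along which a given datum becomes aligned are those that factor through a certain logarithmic modification $S^{\mathrm{al}}\to S$.
\end{lemma}

\begin{proof}
Fix $T$ and the slopes $\partial\lambda_\chi$. We claim that the minimisers of $Q_\chi$, for all choices of positive real edge lengths, form a finite set $\Phi_\chi$. The function $r=\theta-\partial\lambda_\chi$ has prescribed divergence at contracted vertices. If $r(h)$ is sufficiently negative, in terms of $T$ and these divergences alone, we can thus prolong $h$ in both directions to a bridge on all of whose edges $r<-\half$. Adding this bridge lowers the energy, which proves the claim. By continuity, $\Phi_\chi$ still contains a minimiser when some lengths vanish.

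Over a small \'etale neighbourhood of $s$, and after any base-change, the dual trees are obtained from $T$ by collapsing the edges whose length becomes zero. A vertex survives if one of the vertices merged into it does. Forgetting the collapsed edges sends flows to flows, since the left side of \eqref{eq:flow} is additive under merging. This map respects energies, and it is surjective because \eqref{eq:flow} can be solved on each collapsed subtree as above. A minimal flow therefore exists exactly when the images of the $Q_\chi(\theta)$, for $\theta\in\Phi_\chi$, have a least element. This proves the first assertion. It also shows that $S^{\mathrm{al}}$ is locally the log blow-up of the product of the fractional ideals $(Q_\chi(\theta)-Q_\chi(\theta_\chi):\theta\in\Phi_\chi)$, where $\theta_\chi$ is any fixed $\chi$-flow.
\end{proof}

\section{Construction of the contractions}\label{sec:construction}

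We call $S$ \emph{toroidal} if it is log smooth over $\Lambda$ or over a field. We use the following facts from \cite{Kato}. Such a scheme is normal, the locus $S^\circ$ of trivial log structure is dense, and $\oM_S$ is the sheaf of effective Cartier divisors supported on $S\smallsetminus S^\circ$. The same then holds for $C$. Until \S\ref{sec:anybase} we assume that $S$ is toroidal, and we fix a contraction datum.

\subsection{The algebra}
Let $j\colon W\hookrightarrow\oP$ be the union of $U$ and $P|_{S^\circ}$. The algebras $\Acal_U$ and $\psi_*\OO_C|_{S^\circ}$ glue to a locally free algebra $\Acal_W$.

\begin{lemma}\label{lem:depth}
If a coherent sheaf $\Fcal$ on $\oP$ is flat over $S$ with torsion-free fibres, then $\Fcal=j_*j^*\Fcal$.
\end{lemma}

\begin{proof}
A point $p\notin W$ is a closed point of a fibre over a non-generic point $s$ of $S$. Hence $\operatorname{depth}\Fcal_p=\operatorname{depth}\OO_{S,s}+\operatorname{depth}(\Fcal_s)_p\ge2$.
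\end{proof}

Since $W$ is smooth over $S$, the lemma applied to $\OO_{\oP}$ shows that $\oP$ is normal. It also shows that the only possible flat extension of $\Spec\Acal_W$, finite over $\oP$ and with Cohen--Macaulay fibres, is
\[
\oC=\Spec\Acal,\qquad \Acal=j_*\Acal_W=\bigoplus_{\chi\in X}\Fcal_\chi .
\]
The sheaves $\Fcal_\chi$ are coherent and reflexive of rank one, and $\Fcal_0=\OO_{\oP}$. As $C$ is normal, $\tau_*\psi_*\OO_C$ is a normal finite $\OO_{\oP}$-algebra, so it is the pushforward of its restriction to $W$. It therefore contains $\Acal$, and this defines $\sigma\colon C\to\oC$.

\subsection{Flatness}

\begin{proposition}\label{prop:flat}
Let $R$ be the strict local ring of $S$ at $s$. Over $R$, the sheaf $\Fcal_\chi$ is flat with torsion-free fibres if and only if there is a minimal $\chi$-flow at $s$.
\end{proposition}

\begin{proof}
We work over $R$, with fraction field $K$, and write $\Fcal=\Fcal_\chi$. Let $V$ be the set of surviving vertices at $s$. For $v\in V$, choose a section $y_v$ of $U$ through $P_v$. The bundle $\OO(1)=\OO_{\oP}(\sum y_v)$ is ample. For $k\gg0$ put
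\[
M_k=H^0(\oP,\Fcal(k)),\qquad d=\deg\Fcal(k)_K=k|V|-\sum_{v\in T} b_\chi(v).
\]
Choose a finite set $\Xi$ of sections of $U$, disjoint from each other and from the $y_v$, with more than $d$ of them through each surviving component. Trivialising $\Fcal$ along them gives an injection
\[
\ev\colon H^0(P_K,\Fcal(k))\to K^\Xi .
\]
For $J\subset\Xi$ of cardinality $d+1$, let $p_J$ be the corresponding Pl\"ucker coordinate of its image. It is non-zero because $P_K\simeq\PP^1$.

\emph{Step 1: we have $M_k=\ev^{-1}(R^\Xi)$.} One inclusion is clear. Suppose that $f\in H^0(P_K,\Fcal(k))$ does not lie in $M_k$. By reflexivity, $f$ has a pole along a component $\Delta$ of the fibre of $\oP$ over some height one prime $\mathfrak p$. This component specialises onto at least one surviving component, so more than $d$ sections in $\Xi$ meet it. The closure of the zero divisor of $f$ on $P_K$ meets $\Delta$ in at most $d$ points. Hence $f(x)\notin R_{\mathfrak p}$ for some $x\in\Xi$.

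It follows that $M_k$ is a direct summand of $R^\Xi$ if and only if the image of $\ev$ extends to an $R$-point of the Grassmannian. As $R$ is local, this happens if and only if some $p_J$ divides all the others.

\emph{Step 2: subsets give flows.} For $J\subset\Xi$, consider the $\QQ$-divisor
\[
D_J=\sum_{x\in J}x+\sum_{h\text{ leg}}\langle a_\chi(h)\rangle z_h-k\sum_{v\in V}y_v ,
\]
where $z_h$ is the marking corresponding to $h$. It has degree $|J|-d$. For an oriented edge $h$, let $D_J(h)$ be its degree on the part of $T$ to which $h$ points. When $|J|=d+1$, put
\[
\theta_J(h)=D_J(h)-\half .
\]
This function is antisymmetric, and congruent to $a_\chi+\half$ by \eqref{eq:monodromy}. For $\theta_J$, the left side of \eqref{eq:flow} equals $-\deg D_J|_{P_v}$. This is zero at a contracted vertex, and it is $k-n_v$ at a surviving vertex carrying $n_v$ points of $J$. So $\theta_J$ is a $\chi$-flow. Conversely, a flow determines integers $n_v$ with sum $d+1$ by the same formula, and is determined by them. It is of the form $\theta_J$ as soon as all $n_v\ge0$, which is true for any given flow once $k$ is large.

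\emph{Step 3: valuations are energies.} Let $\mathfrak p$ be a height one prime, and let $u\colon\oM_{S,s}\to\NN$ be induced by its valuation. We claim that
\begin{equation}\label{eq:plucker}
\ord_{\mathfrak p}(p_{J'}/p_J)=u\bigl(Q_\chi(\theta_{J'})-Q_\chi(\theta_J)\bigr).
\end{equation}
It suffices to treat $J=I\cup\{x\}$ and $J'=I\cup\{x'\}$, with $x$ through $P_v$ and $x'$ through $P_w$. Let $f$ be a non-zero section over $K$ vanishing on $I$. Completing it to a basis shows that $p_{J'}/p_J=\pm f(x')/f(x)$.

Regard $f$ as a rational function of weight $\chi$ on $C$. Then $f^n$ is a rational function on $P$ with horizontal divisor $nD_I$. Each vertex $v'$ of $T$ determines a component of the fibre over $\mathfrak p$; let $n\varphi(v')$ be the order of $f^n$ along it. The divisor of $f^n$ has degree zero on every subcurve of that fibre. Therefore $\varphi$ increases by $u(\ell_h)D_I(h)$ along each edge $h$. The sections $x$ and $x'$ avoid $D_I$, and $\Fcal|_U=\Ecal_\chi(-\lambda_\chi)$. So $\ord_{\mathfrak p}f(x)=\varphi(v)-u(\lambda_\chi(v))$, and likewise for $x'$. If $\gamma$ is the path from $v$ to $w$, we obtain
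\[
\ord_{\mathfrak p}(p_{J'}/p_J)=\sum_{h\in\gamma}u(\ell_h)\bigl(D_I(h)-\partial\lambda_\chi(h)\bigr).
\]
The flows $\theta_J$ and $\theta_{J'}$ agree off $\gamma$, and along $\gamma$ they equal $D_I(h)-\half$ and $D_I(h)+\half$. This proves \eqref{eq:plucker}.

An element of $\oM_{S,s}^{\gp}$ is non-negative if and only if its order at every $\mathfrak p$ is non-negative. Since $R$ is normal, we conclude that $p_J$ divides $p_{J'}$ if and only if $Q_\chi(\theta_J)\le Q_\chi(\theta_{J'})$.

\emph{Step 4: conclusion.} Suppose that a minimal flow exists. For all $k\gg0$ it is of the form $\theta_J$, so $M_k$ is a direct summand of $R^\Xi$. In particular $M_k$ is free, so $\Fcal$ is flat, and $M_k$ commutes with base-change for $k\gg0$. Evaluation at $\Xi$ is then injective on the sections of $\Fcal(k)$ in every fibre. A torsion section is supported away from $U$, so it must vanish.

Suppose conversely that $\Fcal$ is flat with torsion-free fibres. For $k\gg0$ the module $M_k$ is free and commutes with base-change. If $\Xi$ is large enough, evaluation is injective on $H^0(\Fcal_s(k))$. So $M_k$ is a direct summand, and one of the flows $\theta_J$ has least energy among them. For large $k$ these flows include the finite set $\Phi_\chi$ from the proof of Lemma~\ref{lem:modification}. That flow thus minimises $u\circ Q_\chi$ for every $u\colon\oM_{S,s}\to\NN$, which means that it is minimal.
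\end{proof}

\subsection{The dualising sheaf}
Assume now that the datum is aligned, so that $\oC$ is a flat family of Cohen--Macaulay curves.

\begin{proposition}\label{prop:gor}
The fibre $\oC_s$ is Gorenstein if and only if (G1)--(G3) hold at $s$ for some $\lambda$. In this case $\sigma^*\omega_{\oC}=\omega_C(\lambda)$ near $s$, by an isomorphism extending the identity over $S^\circ$.
\end{proposition}

\begin{proof}
The sheaf $\Omega=\opsi_*\omega_{\oC}$ is flat over $S$ with torsion-free fibres, so $\Omega=j_*j^*\Omega$. Over $S^\circ$ it is $\psi_*\omega_C$. Over $U$, where $\psi$ is \'etale, duality for $\opsi$ gives
\[
\Omega|_U=\bigoplus_\chi\Ecal_{-\chi}(\lambda_\chi)\otimes\omega_U .
\]
Work over the strict local scheme of $\oP$ at $p$, and suppose that $\eta$ is a generator of $\omega_C(\lambda)$ of weight $-\kappa$. Over $S^\circ$, multiplication by $\eta$ is an isomorphism $\Acal\to\Omega$. Over $U$ it carries $\Ecal_\chi(-\lambda_\chi)$ onto $\Ecal_{\chi-\kappa}(\lambda-\lambda_\chi)\otimes\omega_U$, while the part of $\Omega$ of that weight is $\Ecal_{\chi-\kappa}(\lambda_{\kappa-\chi})\otimes\omega_U$. Any component of a fibre of $\oP$ whose closure contains $p$ specialises onto a boundary vertex of $T_p$. So the two sheaves agree for all $\chi$ exactly when (G3) holds. Applying $j_*$, we find that
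\begin{equation}\label{eq:gor}
\eta\text{ is a basis of }\Omega\text{ over }\Acal\iff\text{(G3) holds on }T_p .
\end{equation}

If (G1)--(G3) hold, Lemma~\ref{lem:generator} provides $\eta$. By \eqref{eq:gor}, $\omega_{\oC}$ is invertible, and $\eta$ generates both $\sigma^*\omega_{\oC}$ and $\omega_C(\lambda)$.

Conversely, suppose that $\omega_{\oC}$ is invertible near $\oC_s$. Then $\sigma^*\omega_{\oC}$ differs from $\omega_C$ by an invariant Cartier divisor supported over $S\smallsetminus S^\circ$. As $C$ is toroidal, this divisor is a CL function $\lambda$. Apply Remark~\ref{rem:pure} to the orbit over $p$ and lift, using that $n$ is invertible. We get a generator $\eta$ of $\omega_{\oC}$ of some weight $-\kappa$. Now Lemma~\ref{lem:generator} gives (G1) and (G2), and \eqref{eq:gor} gives (G3).
\end{proof}

In particular, the function $\lambda$ is determined by the datum.

\subsection{Arbitrary bases}\label{sec:anybase}
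Let $\mathfrak D$ be the stack over $\Lambda$-schemes that parametrises a log structure, a log admissible $G$-cover and a contraction datum. The first two items form an algebraic stack that is log \'etale over the stack of admissible covers \cite{Ols}. The choice of $H$ is smooth over it. The choice of CL functions is \'etale, since they are the sections of an \'etale sheaf that commutes with strict base-change. The conditions in Definition~\ref{def:datum} are open. Hence $\mathfrak D$ is algebraic and log smooth. In particular, every datum is locally the strict pullback of one over a toroidal base.

By Lemma~\ref{lem:depth}, the families $\oC$ on the smooth charts of the aligned open substack of $\mathfrak D$ descend to that substack. For arbitrary $S$, we define $\oC$ and $\sigma$ by pulling back. We have arrived at our main result.

\begin{theorem}\label{thm:main}
Let $G$ be abelian, and let $\psi\colon C\to P$ be a log admissible $G$-cover over $S$ with an aligned contraction datum. There is a $G$-equivariant factorisation $C\xrightarrow{\sigma}\oC\xrightarrow{\opsi}\oP$ of $\tau\psi$ with the following properties.
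\begin{enumerate}[label=(\roman*)]
\item The morphism $\opsi$ is finite, it is the quotient by $G$, and $\opsi_*\OO_{\oC}|_U=\Acal_U$.
\item The family $\oC\to S$ is flat, with Cohen--Macaulay fibres of the same arithmetic genus as those of $C$. If the $\lambda_\chi$ vanish on $U$, the fibres are reduced and $\sigma$ is an isomorphism away from the contracted components.
\item The fibres are Gorenstein if and only if the datum is, and then $\sigma^*\omega_{\oC}=\omega_C(\lambda)$.
\item The factorisation commutes with arbitrary base-change of log schemes.
\end{enumerate}
For any datum over a toroidal base, $\Spec\Acal_W$ extends to a flat family of Cohen--Macaulay curves, finite over $\oP$, if and only if the datum is aligned. The extension is unique.
\end{theorem}

\begin{proof}
The last assertions are Proposition~\ref{prop:flat} and Lemma~\ref{lem:depth}. Properties (i)--(iii) can be checked on a toroidal chart. There (i) holds by construction, and (iii) is Proposition~\ref{prop:gor}. The genera agree because $\oC=C$ over $S^\circ$. If the $\lambda_\chi$ vanish on $U$, the fibres are generically reduced, hence reduced, and Lemma~\ref{lem:depth} identifies $\Acal$ with $\psi_*\OO_C$ wherever $\tau$ is an isomorphism.

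Compatibility with strict base-change holds by definition. A log scheme $S'$ over $\mathfrak D$ maps strictly to Olsson's stack of log schemes over $\mathfrak D$, which is again log smooth. So for (iv) it is enough to consider a morphism $S'\to S$ between toroidal schemes. Such a morphism sends $S'^\circ$ into $S^\circ$. The pullback of $\oC$ is thus a flat Cohen--Macaulay extension of $\Spec\Acal_{W'}$, and uniqueness applies.
\end{proof}

By uniqueness and base-change, for $G=\ZZ/2$ and a Gorenstein datum of the form considered in \cite{BB} we recover the curve constructed there.

\subsection{Examples}

\begin{example}
Let $G=\ZZ/2$, and take a datum $(H,0)$ that contracts one vertex, with four branch points and unramified edges $h_1,\dots,h_m$. We are thus contracting an elliptic curve. For $\chi\ne0$, Equation~\eqref{eq:flow} reads $\sum_i(\theta(h_i)+\half)=-1$. The candidates for a minimal flow take the value $-\frac32$ on one edge $h_i$ and $-\half$ on the others, and their energy is $\ell_{h_i}$ plus a constant. So the datum is aligned if and only if one of the edges is shortest. This is the kind of comparison made in \cite{RSW}.
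\end{example}

\begin{example}
Let $C$ be a smooth curve $y^n=f(x)$ over a log point, identify $X$ with $\ZZ/n$ using the weight of $y$, and let $0\ne\rho\in\oM_S$. The datum $\lambda_i=i\rho$, for $0\le i<n$, is Gorenstein with $\kappa=n-1$. It yields the multiple curve $y^n=0$. The datum with $\lambda_i=\rho$ for all $i\ne0$ yields a square-zero thickening of $\PP^1$ of multiplicity $n$. It violates (G3) when $n\ge3$.
\end{example}

\section{Local computations}

We now decide when the Gorenstein condition implies alignment.

\subsection{Groups of order at most three}

\begin{proposition}\label{prop:small}
Given a Gorenstein datum, there is a minimal $\chi$-flow on the star $T_p$ in each of the following cases: $\chi=0$, $\chi=\kappa$, $2\chi=\kappa$, or $\kappa=0$. In particular, if $|G|\le3$, every Gorenstein datum is aligned.
\end{proposition}

\begin{proof}
Let $\lambda'$ be a CL function with the same boundary values as $\lambda_\chi$. By Lemma~\ref{lem:bridges}, a flow with $|\theta-\partial\lambda'|\le\half$ on every edge is minimal.

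\emph{The case $\chi=0$.} Choose a boundary vertex $w$, and let $\theta_w=\half$ on the edges pointing towards $w$. This is a $0$-flow, and it is minimal.

\emph{The case $\chi=\kappa$.} By (G1) and (G2), $\partial\lambda-\theta_w$ is a $\kappa$-flow. By (G3) we may take $\lambda'=\lambda$, so this flow is minimal.

\emph{The case $2\chi=\kappa$.} We argue as for tropical theta characteristics \cite{Zha}. By (G3) we may take $\lambda'=\lambda/2$. On a leg, $2\langle a_\chi\rangle$ is congruent to $1-1/e_h$ and at most $2-2/e_h$, so $2b_\chi=b_\kappa$. For any $\chi$-flow $\theta$, the function $r=\theta-\partial\lambda/2$ therefore has no divergence at contracted vertices. By (G1) it takes values in $\half\ZZ$. Each contracted vertex thus meets an even number of edges with $r\notin\ZZ$, and these edges can be partitioned into bridges. Orient the bridges, and let $r'$ be $\half$ along them and $0$ elsewhere. Then $\theta+r'-r$ is a minimal flow.

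\emph{The case $\kappa=0$.} By (G1) the legs of $T_p$ are unramified, and by (G3) all $\lambda_\chi$ vanish on its boundary. Let $m$ be the number of boundary vertices. If $m=1$ there is only one flow. If $m\ge2$, we claim that $m=2$; we may assume that there is a contracted vertex. For every $w$, the $0$-flow $\partial\lambda-\theta_w$ is minimal by the second case. It has the same energy as $\theta_w$, so all its values are $\pm\half$. On an edge ending at a boundary vertex, $\theta_w$ takes both signs as $w$ varies, so $\partial\lambda=0$ there. Summing (G2) over the contracted vertices now gives $m-2=0$.

Let $\gamma$ be the unique bridge ending at $w$. By \eqref{eq:monodromy}, $a_\chi$ is constant along $\gamma$ and zero elsewhere. If $c\in(-1,0]$ represents this constant, then $\theta_w+c\gamma$ is a minimal $\chi$-flow.

When $|X|\le3$ these cases cover all pairs $(\chi,\kappa)$.
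\end{proof}

\subsection{Larger abelian groups}
The following definition makes sense for any finite group.

\begin{definition}
A \emph{cutoff} is a CL function $\lambda\ge0$, integral on $C$, such that in every geometric fibre $\omega_C(\lambda)$ is trivial on the subcurve where $\lambda\ne0$, and has positive degree on the other components, of which there is at least one.
\end{definition}

A power of $\omega_C(\lambda)$ then descends to a line bundle $H$ on $P$. If $G$ is abelian, the datum $(H,0)$ is Gorenstein, by Remark~\ref{rem:pure} and Lemma~\ref{lem:generator}.

\begin{proposition}\label{prop:large}
If $G$ is abelian and $|G|\ge4$, there is a $G$-cover over a toroidal complex base with a cutoff whose datum $(H,0)$ is not aligned.
\end{proposition}

\begin{proof}
Identify $G$ with $\operatorname{Hom}(X,\QQ/\ZZ)$. We first choose $g_1,g_2\in G$ and $\chi,\kappa\in X$ such that the numbers $\alpha_i=\langle g_i(\chi)\rangle$ and $\beta_i=\langle g_i(\kappa)\rangle$ satisfy
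\[
\beta_1,\beta_2>0,\qquad 0\le\alpha_1/\beta_1<\alpha_2/\beta_2\le1 .
\]
If some $g\in G$ has order $e\ge4$, take $g_i=ig$, $g(\chi)=1/e$ and $\kappa=-\chi$; the ratios are $1/(e-1)$ and $2/(e-2)$. Otherwise $G$ contains $(\ZZ/q)^2$ for a prime $q$. Take a basis $g_1,g_2$ of this subgroup, and characters with $\alpha_1=0$ and $\alpha_2=\beta_1=\beta_2=1/q$.

Let $N$ be a large multiple of $n$. Join two vertices $v_1,v_2$ by an unramified edge $h_0$ of length $\ell_0$, and put $\lambda(v_i)=\rho$. To $v_i$ attach the following outgoing edges, each ending at a leaf where $\lambda=0$:
\begin{itemize}
\item $N$ edges with monodromy $g_i$ and slope $-w_h$, where $w_h=1-\beta_i$;
\item one unramified edge with slope $-w_h$, where $w_h=N\beta_i$.
\end{itemize}
Such an edge has length $\rho/w_h$. Put branch points on the leaves only, so that \eqref{eq:monodromy} holds, the cover is connected, and $\omega_C(\lambda)$ is positive over the leaves. Let $\ell_0$ and $\rho$ be sufficiently divisible multiples of the two generators of $\oM_{S,s}=\NN^2$. Conditions (G1) and (G2) hold for $\kappa$, since $\val(v_i)-2=N=N(1-\beta_i)+N\beta_i$. By \S\ref{sec:anybase} and Lemma~\ref{lem:generator}, we obtain a cover with a cutoff over a toroidal neighbourhood of $s$.

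Suppose that $\theta$ is a minimal $\chi$-flow at $s$, and apply Lemma~\ref{lem:bridges}. The coefficients of $\ell_0$ give $|\theta(h_0)|\le\half$. The coefficients of $\rho$ give
\[
(\theta(h)-\half)/w_h\le(\theta(h')+\half)/w_{h'}
\]
for any two edges $h,h'$ pointing to leaves. So there is a real number $t$ with $|\theta(h)+tw_h|\le\half$ for all these edges.

On the $N$ ramified edges at $v_i$, write $\theta(h)=\alpha_i-\half+c_h$ with $c_h\in\ZZ$. The inequalities above, together with \eqref{eq:flow} at $v_i$, give
\[
0\le c_h+\alpha_i+t(1-\beta_i)\le1,\qquad\Bigl|\sum_hc_h+N(\alpha_i-t\beta_i)\Bigr|\le1 .
\]
If $t<\alpha_i/\beta_i$, then $\alpha_i+t(1-\beta_i)<1$, so all $c_h\ge0$. If $t>\alpha_i/\beta_i$, then $\alpha_i+t(1-\beta_i)>0$, so all $c_h\le0$. In every case $|t-\alpha_i/\beta_i|\le1/(N\beta_i)$. For large $N$ this cannot hold for both $i=1$ and $i=2$.
\end{proof}

\section{Classification of smoothable covers}

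\subsection{Abelian covers}
Let $\oC$ be a projective Cohen--Macaulay curve over an algebraically closed field $\kk$. Suppose that $G$ acts on it, and that the quotient $\oP$ is reduced, connected and of arithmetic genus zero. We call the cover $\oC\to\oP$ \emph{smoothable} if it is the special fibre of a flat projective family $\oCcal$ with $G$-action, over a complete discrete valuation ring, whose generic fibre is smooth with a generically free action.

\begin{theorem}\label{thm:converse}
The cover $\oC\to\oP$ is smoothable if and only if it arises from Theorem~\ref{thm:main}. It is moreover Gorenstein if and only if the datum is.
\end{theorem}

\begin{proof}
Every cover arising from Theorem~\ref{thm:main} is a fibre of a family over a toroidal base. Restricting to a trait whose generic point lies in $S^\circ$ gives a smoothing.

For the converse we follow the plan of \cite[Theorem 4.3]{BB}. The quotient $\oPcal=\oCcal/G$ of a smoothing is a normal surface. After a finite base-change there is a semistable model $\tau\colon P\to\oPcal$ over which the generic fibre extends to an admissible cover $C\to P$ \cite{AV}. Let $H$ be the pullback of an ample line bundle; it defines the contraction $\tau$.

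The scheme $U$ is regular, and over it $C$ is the normalisation of the Cohen--Macaulay surface $\oCcal$. So the eigensheaves of $\oCcal$ on $U$ are invertible subsheaves of the $\Ecal_\chi$, equal to them on the generic fibre. They have the form $\Ecal_\chi(-\lambda_\chi)$, with $\lambda_\chi(v)\in\NN$ at the surviving vertices. These numbers are subadditive because the eigensheaves form a subalgebra. Extending $\lambda_\chi$ by zero to the contracted vertices gives a contraction datum. It is aligned because $\NN$ is totally ordered, and by uniqueness its contraction is $\oCcal$. The last claim is Theorem~\ref{thm:main}(iii).
\end{proof}

\subsection{Hyperelliptic covers}
Now let $G=\ZZ/2$, and let $\oC$ be Gorenstein of genus $g\ge2$. Assume that $\opsi_*\OO_{\oC}=\OO_{\oP}\oplus M$ with $M$ of rank one, so that $\opsi$ is a Gorenstein hyperelliptic cover in the sense of \cite[Definition 4.1]{BB}. Let $\mu\colon M\otimes M\to\OO_{\oP}$ be the multiplication.

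We recall the local structure of $M$; compare \cite[\S4]{BB}. By Remark~\ref{rem:pure}, the $\opsi_*\OO_{\oC}$-module $\opsi_*\omega_{\oC}=\omega_{\oP}\oplus\homs(M,\omega_{\oP})$ has a generator of pure weight near any point $p$. If the generator is anti-invariant, then $M\simeq\omega_{\oP}$ near $p$. If it is invariant, then $\OO_{\oP}\simeq\omega_{\oP}$, so $p$ has at most two branches, and $\mu$ identifies $M$ with $\homs(M,\OO_{\oP})$. In that case either $M$ is free, or $p$ is a node, $M$ is pushed forward from the normalisation, and $\mu$ vanishes simply on both branches. We call the latter a \emph{twisted node}. Away from twisted nodes, $L=\homs(M,\omega_{\oP})$ is invertible and $M=\omega_{\oP}\otimes L^{-1}$.

Consider the union of the points of $\oP$ with at least three branches and the components on which $\mu$ vanishes identically. Let $Z$ be a connected component of this union; along $Z$ the generator is anti-invariant. Suppose that $r$ branches of $\oP$ meet $Z$ without being contained in it. On the $i$th of them, $M$ modulo torsion is a line bundle, and we let $m_i$ be the order of vanishing of $\mu$ on it at the point of $Z$. We have $m_i\ge1$. At a node this is clear. At a point with three or more branches, choose a section $\xi$ of $M\simeq\omega_{\oP}$ that generates on the $i$th branch and is zero on some other branch; then $\mu(\xi,\xi)$ vanishes at the point. Put
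\begin{equation}\label{eq:bZ}
b(Z)=2\deg L|_Z+4+\sum_{i=1}^r(m_i-2),
\end{equation}
where $\deg L|_Z=0$ if $Z$ is a point.

\begin{theorem}\label{thm:smoothable}
A Gorenstein hyperelliptic cover is smoothable if and only if $b(Z)\ge0$ for every $Z$.
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $\oCcal\to\oPcal$ be a smoothing. Anti-invariant generators of the dualising sheaf lift, so near $Z$ the anti-invariant eigensheaf is $\omega_{\oPcal}\otimes\Lcal^{-1}$ for a line bundle $\Lcal$ extending $L$. After base-change, choose a regular semistable model $\tau\colon\Pcal\to\oPcal$. Then $Y=\tau^{-1}(Z)$ is a connected subcurve of the special fibre, meeting the complementary subcurve $Y'$ in $r$ nodes.

Near $Y$, the multiplication is a rational section of $\tau^*\Lcal^{2}\otimes\omega_{\Pcal}^{-2}$. Its divisor is $B+D$, with $B$ effective and horizontal and $D$ supported on $Y$. Restricting to $Y'$ shows that $D\cdot Y'\le\sum m_i$. Hence
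\[
2\deg L|_Z-2(r-2)=B\cdot Y+D\cdot Y=B\cdot Y-D\cdot Y'\ge-\sum m_i ,
\]
which says that $b(Z)\ge0$.

\emph{Sufficiency.} Let $\tau\colon P_0\to\oP$ be the nodal curve obtained by inserting a $\PP^1$ at every twisted node and at every point with at least three branches. There is a line bundle $M_0$ on $P_0$ with $\tau_*M_0=M$ and $R^1\tau_*M_0=0$. It is $\omega_{P_0}\otimes\tau^*L^{-1}$ away from the twisted nodes, and it has degree one on the curves inserted at them. Extending $\mu$ by zero over the inserted curves gives a section $f_0$ of $M_0^{-2}$.

It suffices to extend $(P_0,M_0,f_0)$ to a triple $(\Pcal,\Mcal,f)$ over $\kk[\![t]\!]$ with $\Pcal$ generically smooth. Indeed, $\Mcal^{-2}$ has degree $2g+2$, and after adding $t$ times a general section we may assume that $f$ has simple zeroes on the generic fibre. The contraction $\tau$ extends to $\Pcal\to\oPcal$. As $R^1\tau_*M_0=0$, the sheaf $\tau_*\Mcal$ is a flat extension of $M$. Then $\OO_{\oPcal}\oplus\tau_*\Mcal$, with multiplication given by $f$, is the required smoothing.

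Let $Y$ be a connected component of the subcurve on which $f_0$ vanishes identically. Then $\deg M_0^{-2}|_Y+\sum m_i\ge0$, where the $m_i$ are the orders of $f_0$ on the branches meeting $Y$. Indeed, this number is $b(Z)$ if $Y=\tau^{-1}(Z)$, and it is $0$ if $Y$ lies over a twisted node. Assign the slope $m_i$ to the $i$th edge entering $Y$. As $Y$ is a tree, we can choose integer slopes $\partial\varphi$ on its internal edges so that
\begin{equation}\label{eq:nef}
\deg M_0^{-2}|_{P_v}-\dv\partial\varphi(v)\ge0\qquad\text{for every vertex $v$ of }Y.
\end{equation}
These are the slopes of an integer-valued function $\varphi$ that is positive on each $Y$ and zero elsewhere, for suitable positive integer edge lengths. To see this, give the internal edges of $Y$ the length $\prod m_i$, let the value at one vertex of $Y$ be a large multiple of $\prod m_i$, and give the $i$th entering edge, ending at $v$, the length $\varphi(v)/m_i$. All remaining edges get length one.

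Choose a smoothing $\Pcal$ with nodes $xy=u_ht^{\ell_h}$, where $u_h\in\kk^*$, and extend $M_0$ to $\Mcal$. Put $\Ncal=\Mcal^{-2}(-\varphi)$. By \eqref{eq:nef}, $\Ncal|_Y$ has a section that vanishes at no node and on no component. On the components outside the subcurves $Y$, the section $f_0$ defines a section of $\Ncal$ that is non-zero at the entering nodes. Rescaling $u_h$ at the $i$th entering node rescales the gluing of $\Ncal$ there by the $m_i$th power of the same factor. So we can choose the $u_h$ in such a way that these sections glue.

We obtain a section of $\Ncal|_{P_0}$ that vanishes identically on no component. Since $H^1(\OO_{P_0})=0$, it follows that $H^1(\Ncal|_{P_0})=0$, and the section lifts to $\Pcal$. The image $f$ of the lift in $\Mcal^{-2}$ restricts to $f_0$.
\end{proof}

\begin{example}\label{ex:nonsmoothable}
Glue $m\ge3$ elliptic curves at their origins into an elliptic $m$-fold point. This is a Gorenstein singularity \cite{Smy11}, whose functions are the tuples $(f_i)$ with equal values at the origin and with $\sum f_i'(0)=0$. The result is a reduced curve of genus $m+1$. Negation on the elliptic curves preserves these conditions, and the quotient consists of $m$ lines through a rational $m$-fold point $Z$. All $m_i$ equal $1$, so $b(Z)=4-m$. For $m\ge5$ the cover is not smoothable. This can also be seen directly: the $3m$ smooth fixed points would persist in a smoothing, and $3m>2g+2$.
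\end{example}

\begin{example}
Let $\oP$ be a line $Z$ with seven lines attached at distinct points, and let $L$ have degree one on each component. Let $\mu$ vanish on $Z$ and have four simple zeroes on each tail, one of them at the node. Then $\oC$ is a ribbon with seven elliptic tails. It has genus nine, planar singularities and an ample dualising sheaf. Here $b(Z)=-1$, so the cover is not smoothable.
\end{example}

\section{Arbitrary Galois groups}\label{sec:groups}

We now work over $\CC$, with an arbitrary finite group $G$ and a toroidal base. We say that $C$ \emph{can be contracted along $H$} if $\tau\psi$ factors through a flat family $\oC$ of reduced curves, finite over $\oP$, by a morphism that is an isomorphism away from the contracted components. By Lemma~\ref{lem:depth}, $\oC$ is then the normalisation of $\oP$ in $C$. For abelian $G$, Theorem~\ref{thm:main} says that this is possible exactly when $(H,0)$ is aligned.

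\begin{theorem}\label{thm:sharp}
Let $G$ be a finite group.
\begin{enumerate}[label=(\roman*)]
\item Every $G$-cover with a cutoff can be contracted along the associated $H$ if and only if $|G|\le3$.
\item Every $G$-cover can be contracted along every $H$, after a logarithmic modification of the base, if and only if $G$ is abelian.
\end{enumerate}
\end{theorem}

For non-abelian groups there is an obstruction that the dual graph does not detect: the splitting type of a smooth cover can jump. For triple covers, the link between the splitting type and singularities goes back to Deopurkar \cite{Deo}. Let $\psi_b\colon C_b\to\PP^1$ be a family of smooth $G$-covers over a smooth connected variety $B$, branched along disjoint sections. We say that the family \emph{jumps} if $h^0(C_b,\psi_b^*\OO(k))$ is non-constant for some $k$.

\begin{lemma}\label{lem:cone}
A jumping family gives rise to a log admissible $G$-cover, and an $H$ along which it cannot be contracted after any logarithmic modification of the base.
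\end{lemma}

\begin{proof}
Shrinking $B$ around a point where $h^0$ jumps, we may assume that $B$ is affine and that no cover is branched at $z=\infty$. Let $S=B\times\Aaff^1_t$, with log structure given by $t=0$. Its characteristic monoids have rank at most one, so it has no non-trivial logarithmic modification. Let $\oP=S\times\PP^1_x$, and let $\tau\colon P\to\oP$ be the blow-up of $x=t=0$. Pulling the family back along $z=x/t\colon P\to B\times\PP^1$ gives an admissible cover $C\to P$. Take $H=\tau^*\OO(1)$.

Suppose that $\oC$ exists. Since $\oP$ is smooth over $S$, the morphism $\opsi$ is flat. Over $B\times\Aaff^2_{x,t}$, the algebra $A$ of $\oC$ is thus locally free, and it can be computed on the complement of $x=t=0$. This identifies $A$ with the graded ring of sections of the pullbacks of the $\OO(k)$ to the total space of $(C_b)_{b\in B}$. For the same reason, the fibre of $A$ at $b\in B$ is $\bigoplus_kH^0(C_b,\psi_b^*\OO(k))$. Each graded piece of $A$ is a finite flat $\OO_B$-module, so these spaces have constant dimension. This is a contradiction.
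\end{proof}

\begin{lemma}\label{lem:jump}
Every non-abelian group admits a jumping family.
\end{lemma}

\begin{proof}
By inducing covers from a subgroup, we may assume that all proper subgroups of $G$ are abelian. Such a group is solvable \cite{MM}. It therefore has an abelian normal subgroup $A$ of prime index $q$. Choose $\gamma\notin A$, an element $a\in A$ that does not commute with $\gamma$, and a character $\chi$ of $A$ with $\chi(a)\ne\chi(\gamma a\gamma^{-1})$.

Take a connected $G$-cover $C_0\to\PP^1$, unramified at infinity, with the following local monodromies:
\begin{itemize}
\item enough pairs $(\gamma,\gamma^{-1})$ to make the genus $g_D$ of $D=C_0/A$ at least $q$;
\item a pair $(a',a'^{-1})$ for each $a'$ in a generating set of $A$;
\item $r$ copies of $a$, where $r>2g_D$ is divisible by $n$.
\end{itemize}
Over the last $r$ branch points, choose points $p_1,\dots,p_r$ of $D$ at which $C_0\to D$ has monodromy $a$. We move these points and keep everything else fixed. Let $\Omega\subset D^r$ be the set of tuples whose images in $\PP^1$ are distinct, and avoid infinity and the other branch points. Covers with a chosen point over infinity have a fine moduli space, finite \'etale over the configuration space of branch points. So $C_0$ extends to a family $C_b\to D\to\PP^1$ over a connected finite \'etale cover $B$ of $\Omega$.

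Let $N_b\in\Pic^d(D)$ be the $\chi$-eigensheaf of $C_b\to D$. We claim that $b\mapsto N_b$ is surjective. We have
\begin{equation}\label{eq:eigen}
N_b^{-n}\simeq\OO_D\bigl(F+\alpha(p_1+\dots+p_r)\bigr),\qquad\alpha=\sum_{i=0}^{q-1}c_i\gamma^i_* .
\end{equation}
Here $F$ is a fixed divisor, and $c_i\in\{0,\dots,n-1\}$ records the root of unity $\chi(\gamma^ia\gamma^{-i})$. As $D/\langle\gamma\rangle=\PP^1$, the automorphism $\gamma$ acts on the Jacobian of $D$ through $\ZZ[\zeta_q]$. The $c_i$ are not all equal, so $\alpha$ is non-zero in this ring, and hence is an isogeny.

Equation~\eqref{eq:eigen} thus defines a subvariety of $\Pic^d(D)\times\Pic^r(D)$ that is finite \'etale over both factors. Let $\Sigma$ be the connected component to which $B$ maps. The Abel map $D^r\to\Pic^r(D)$ is surjective on fundamental groups, so $\Omega\times_{\Pic^r(D)}\Sigma$ is connected. Hence $B$, which is also finite \'etale over $\Omega$, surjects onto it.

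The map $\Omega\to\Pic^r(D)$ is surjective as well. Indeed, a line bundle of degree $r$ is very ample. A general divisor in its linear system is reduced and avoids any given finite set. It also contains no two points of a fibre of $D\to\PP^1$, since such pairs form a curve and each pair imposes two conditions. Therefore $B$ surjects onto $\Sigma$, and so onto $\Pic^d(D)$.

Choose $k$ with $0\le d+kq<q\le g_D$. The twist of $N_b$ by the pullback of $\OO(k)$ has no section for general $b$, and has one for some $b$. Its sections form a direct summand of $H^0(C_b,\psi_b^*\OO(k))$, and the dimensions of the other summands are upper semicontinuous. So the family jumps.
\end{proof}

\begin{example}\label{ex:S3}
For $G=\mathfrak S_3$ the obstruction already arises for a cutoff. Simply branched triple covers of genus four form an irreducible family. The general one has $h^0(2g^1_3)=3$, because its canonical model lies on a smooth quadric. On the other hand, let $f_4,f_6$ be general polynomials of degrees $4$ and $6$. The cover $w^3+f_4(z)w+f_6(z)=0$ is simply branched and has $h^0(2g^1_3)=4$. The Galois closures $C_b$ therefore form a jumping family near this cover.

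Each $C_b$ is \'etale over a double cover of $\PP^1$ with twelve branch points, so $\omega_{C_b}=\psi_b^*\OO(4)$. In the family of Lemma~\ref{lem:cone}, let $\lambda$ vanish on the surviving component and rise with slope $5$ to the contracted one. Then $\omega_C(\lambda)$ is trivial on $C_b$, and has degree $4$ on each other component of the fibre. So $\lambda$ is a cutoff.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Part (ii) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:modification} when $G$ is abelian, and from Lemmas~\ref{lem:cone} and \ref{lem:jump} when it is not.

In part (i), groups of order at most three are covered by Theorem~\ref{thm:main} and Proposition~\ref{prop:small}. Suppose that $|G|\ge4$. If $G$ has an abelian subgroup of order at least four, we induce the cover of Proposition~\ref{prop:large} to $G$. This gives a disjoint union of copies of that cover, which still cannot be contracted. Otherwise all Sylow subgroups of $G$ have order at most three, and $G$ is not cyclic of order six. So $G=\mathfrak S_3$, and Example~\ref{ex:S3} applies.
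\end{proof}

\begin{remark}
Disconnected covers are only a convenience here. Adding pairs of branch points with inverse monodromies on a surviving component makes the closed fibre connected, and the new cover extends over an \'etale neighbourhood in $S$. Let $p\in\oP$ be the image of the contracted subcurve. The old and new covers agree over $\tau^{-1}(p)$. They therefore agree over the complete local ring of $p$, by the rigidity of Kummer \'etale covers and Grothendieck's existence theorem. So the new cover cannot be contracted either.
\end{remark}

\end{document}
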